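\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\large\textbf{Independent stationary matchings of
$\mathbb{Z}$ with a unique infinite path}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The union of two perfect matchings of $\mathbb{Z}$ consists
of cycles and doubly infinite paths. Curien, Kozma, Sidoravicius and
Tournier conjectured that the number of infinite paths cannot equal
one if the matchings are independent, stationary and ergodic under
every non-zero translation. We disprove this conjecture. An algorithm
is given for pointing one stub at each vertex to the left or to the
right, after which the stubs are paired stepwise. Two independent
copies of the resulting matching almost surely form exactly one
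infinite path. The matching has no crossing edges and is a factor of
an i.i.d.\ process, so the conjecture remains false when planarity,
mixing and equality of the two laws are added to its hypotheses. The
edge length has finite moments of all orders less than one, which is
the most that the ergodicity assumption allows.
\end{abstract}

\section{Introduction}

Draw one non-crossing perfect matching of a set of integers above the
real line and another one below it. The resulting collection of curves
is known as a meandric system, and random meandric systems have
attracted attention in recent years as models of loops on a random
surface. The basic infinite model was introduced by Curien, Kozma,
Sidoravicius and Tournier (2019). There, each matching of $\mathbb{Z}$
is obtained by reading a sequence of fair coin flips as brackets. They
proved that the union has at most one infinite component, which they
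named the infinite noodle. F\'eray and Th\'evenin (2023) identified
the model as the local limit of large uniform meandric systems. Borga,
Gwynne and Park (2023) described it as a percolation model, found large
loops in it and proved that a half-plane version has no infinite path.

Curien et al.\ expected that their model has no infinite component,
and that a unique infinite component is ruled out by independence and
ergodicity alone. Call a stationary random matching of $\mathbb{Z}$
\emph{totally ergodic} if it is ergodic under each non-zero
translation. The following is stated in the introduction of their
paper.

\medskip\noindent\textbf{Conjecture (Curien et al.\ 2019)}
\emph{Let $F^+$ and $F^-$ be independent, stationary and totally
ergodic random matchings of $\mathbb{Z}$, not necessarily planar and
not necessarily with the same law. Then, almost surely, the graph with
edge set $F^+\cup F^-$ does not have a unique infinite component.}

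\medskip
In this paper we show that the conjecture is false. As far as we know,
no counterexample was available even among matchings with crossing
edges. Ours shares several features with the coin flip model. Recall
that a process indexed by $\mathbb{Z}$ is a \emph{factor of an i.i.d.\
process} if it is the image of an i.i.d.\ sequence under a measurable
map that commutes with translations. Such a process is mixing, and
hence totally ergodic.

\begin{theorem}\label{th:main}
There is a random perfect matching $F$ of $\mathbb{Z}$ with the
following properties.
\begin{itemize}
\item[{\rm(a)}] $F$ has no crossing edges and is a factor of an
i.i.d.\ process.
\item[{\rm(b)}] The union of two independent copies of $F$ almost
surely has exactly one infinite component.
\item[{\rm(c)}] The length $N$ of the edge at the origin satisfies
${\rm E}[N^\alpha]<\infty$ for all $\alpha\in(0,1)$.
\end{itemize}
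\end{theorem}

By stationarity, the infinite path contains the origin with positive
probability. It cannot be made to contain all vertices: a stationary
non-crossing matching has edges of length one, so two independent ones
form double edges. Also, (c) cannot hold for $\alpha=1$; see
Section 5. The theorem does not decide what happens in the coin flip
model, but it shows that the answer there cannot be deduced from
planarity, independence and mixing.

\subsection{Stepwise pairing with dependent directions}

We generate $F$ by the stepwise pairing of Deijfen and Meester (2006),
which for one stub per vertex is the bracket rule of Meshalkin (1959).
Each vertex carries an arrow pointing left or right. In step $n$, any
two unused arrows at distance $n$ that point to each other are joined.
Deijfen and Meester observed that this produces the only non-crossing
configuration compatible with the arrows, and that its behavior can be
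changed completely by choosing the directions in a dependent way. Our
task is thus to design the directions.

The starting point is their Example 5.2, where the arrows alternate
and a single coin flip decides whether the even or the odd vertices
point to the right. Two independent copies of this matching form one
infinite path if the coins disagree, and only double edges if they
agree. The matching is not ergodic under translation by two. For total
ergodicity, the phase of the pattern has to change on arbitrarily
large scales, and the path must survive these changes whatever the
phase of the other matching happens to be. Our algorithm runs as
follows.

\begin{itemize}
\item[1.] Cut $\mathbb{Z}$ into blocks on an infinite sequence of
scales. The scales are random, so that two independent copies
eventually use different ones.
\item[2.] Fill most of each block with smaller blocks. On the two
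sides of these, put alternating patterns with opposite phases. Towards
the ends of the block, put arrows that form sparse combs.
\item[3.] Pair the arrows stepwise.
\end{itemize}

The details are given in Section 2. In Section 3 the question is
reduced to the coexistence of two infinite percolation clusters, and
in Section 4 these clusters are found and (b) is proved. Section 5
deals with the edge lengths.

\section{Definition of the algorithm}

We write $r$ and $l$ for right-arrows and left-arrows. By \emph{gap}
$g$ we mean the space between the vertices $g$ and $g+1$. All
intervals below are intervals of gaps, and the word \emph{on} $[g,h]$
consists of the $h-g$ arrows at the vertices $g+1,\ldots,h$. A word is
\emph{balanced} if it has equally many $r$'s and $l$'s and no initial
segment has more $l$'s than $r$'s. The stepwise pairing joins the
arrows of a balanced word among themselves, in the same way as
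brackets. All congruences are modulo 2.

Three kinds of balanced words will be used. A \emph{row} is a word
$rlrl\cdots rl$. An \emph{arch} is an $r$, followed by a row, followed
by an $l$. A \emph{comb} is a concatenation of arches of equal length,
and its \emph{teeth} are the gaps at which its arches begin and end.

\medskip\noindent\textbf{Scales.} For $k\geq 10$ and $1\leq i\leq k^2$,
define
$$
\Lambda_k=4^{k^4},\qquad L_{k,i}=4^{ki}\Lambda_k,\qquad
m_{k,i}=2^{-k}L_{k,i},\qquad s_k=2^{k^4}.
$$
We call $L_{k,i}$ a \emph{scale} of \emph{level} $k$, and $m_{k,i}$
its \emph{margin}. Note that $\Lambda_k<L_{k,i}<\Lambda_{k+1}$, that
$s_k$ divides $m_{k,i}$ and that $s_{k+1}+4\leq m_{k,i}$. If $L$ is a
scale of level $k$ with margin $m$, then every smaller scale $L'$
satisfies $L'\leq 4^{-k}L$, and hence
\begin{equation}\label{eq:sep}
m\geq 1000L'.
\end{equation}

\noindent\textbf{Markers.} Given $L$, assign i.i.d.\ uniform labels to
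the gaps, and declare a gap to be a \emph{marker} if there is no
marker with a smaller label at distance less than $L$. This recursion
almost surely terminates, since the probability that a given gap
starts a chain of $n$ steps of length less than $L$ with decreasing
labels is at most $(2L)^n/n!$. We call the outcome of this standard
construction a marker set with spacing $L$. Consecutive markers are at
distance at least $L$ and at most $2L-1$. In particular, a given gap
is a marker with probability at most $1/L$.

For each $k$ and $i$, let $\Pi_{k,i}$ be a marker set with spacing
$L_{k,i}$. For each $k$, take one more marker set, with spacing
$\Lambda_{k+3}$, and give its markers independent uniform values in
$\{1,\ldots,k^2\}$. Let $I_k(g)$ be the value of the last of these
markers at or before $g$. All these objects are generated
independently. Together they form a factor of an i.i.d.\ process, and
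no further randomness is used.

\medskip\noindent\textbf{Frames and blocks.} An interval $[\pi,\pi']$
between consecutive points of $\Pi_{k,i}$ is called a \emph{frame},
with level $k$, scale $L=L_{k,i}$ and margin $m=m_{k,i}$. To
\emph{round} a gap to a given parity is to add 0 or 1 to it so that it
gets that parity. Rounding both $\pi$ and $\pi'$ to the same parity
gives an interval $[a,b]$ of even length at most $2L$, called a
\emph{block}. Each frame thus has two blocks.

Suppose that $k>10$. Take the points of $\Pi_{k-1,I_{k-1}(\pi)}$ in
$[\pi+4m,\pi'-4m]$ and round them to the parity of $\pi$. The
resulting gaps are the \emph{joints} of the frame. The blocks of level
$k-1$ between consecutive joints are its \emph{children}, and the
interval $[z,z']$ from the first joint to the last is its \emph{zone}.
We use the same names for the two blocks of the frame. It is important
that joints, children and zone do not depend on which of the two
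blocks is considered.

We now put a balanced word on every block, by induction over the
level. A block of level 10 carries a row. For a block $[a,b]$ of level
$k>10$, let $Z$ be the concatenation of the words of its children, let
$P$ be a row of length $s_{k+1}$, called a \emph{pad}, and let $K$ be
a comb of length $m$ with arches of length $s_k$. The word of the
block is
\begin{equation}\label{eq:word}
\begin{array}{ll}
r\,P\,K\,r\,K\,r\quad D\;Z\;l\;D'\quad l\,K\,P\,l
&\textrm{ if }z\equiv a+1;\\[4pt]
r\,P\,K\,r\,K\,r\quad D\;l\;Z\;D'\quad l\,K\,P\,l
&\textrm{ if }z\equiv a,
\end{array}
\end{equation}
where $D$ and $D'$ are the rows for which $Z$ lands on $[z,z']$. To
see that such rows exist, note that the initial part $rPKrKr$ lies on
$[a,a_1]$ and the final part $lKPl$ on $[b_1,b]$, where
$$
a_1=a+2m+s_{k+1}+3\equiv a+1\quad\textrm{and}\quad
b_1=b-m-s_{k+1}-2\equiv a.
$$
The lengths required of $D$ and $D'$ are therefore even in both cases,
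and they are positive because
\begin{equation}\label{eq:room}
z-a_1\geq m\quad\textrm{and}\quad b_1-z'\geq m.
\end{equation}
We call $[a,a_1]$ the \emph{head} and $[b_1,b]$ the \emph{tail} of the
block. They lie within distance $3m$ of $\pi$ and $\pi'$ respectively.

It remains to combine these words into one configuration. For a gap
$x$, let $\Phi_k(x)$ be the frame $[\pi,\pi']$ of $\Pi_{k,I_k(x)}$
with $\pi\leq x<\pi'$, and write $m_k(x)$ for its margin.

\begin{prop}\label{prop:limit}
Almost surely, the following holds for every $x$ and all sufficiently
large $k$. The zone of $\Phi_k(x)$ contains all gaps within distance
$m_k(x)/2$ of $x$, and one of the blocks of $\Phi_k(x)$ is a child of
$\Phi_{k+1}(x)$. Moreover, for any $x$ and $y$, we have
$\Phi_k(x)=\Phi_k(y)$ for all large $k$.
\end{prop}

\noindent\textbf{Proof:} The probability that $I_k$ is not constant on
$[x-2\Lambda_{k+2},x+2\Lambda_{k+2}]$ is at most
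$5\Lambda_{k+2}/\Lambda_{k+3}$. The probability that $x$ is within
distance $5m_k(x)$ of $\Pi_{k,I_k(x)}$ is at most $11\cdot 2^{-k}$. By
the Borel--Cantelli lemma, neither event occurs for large $k$. The
first claim now follows from (\ref{eq:sep}), since each end of the
zone is within distance $4m_k(x)+2L'$ of the corresponding end of the
frame, $L'$ being the scale of the children. The left endpoint of
$\Phi_{k+1}(x)$ is within distance $2\Lambda_{k+2}$ of $x$, so its
joints are taken from $\Pi_{k,I_k(x)}$. By (\ref{eq:sep}), both
endpoints of $\Phi_k(x)$ are among the points used, which gives the
second claim. Finally, for large $k$, we have $I_k(y)=I_k(x)$ and
$|x-y|\leq 5m_k(x)$, which gives the last one.\hfill$\Box$\medskip

Hence, for large $k$, the words on the zones of $\Phi_k(0)$ extend
each other, and the zones increase to $\mathbb{Z}$. This defines an
arrow at every vertex. The result is the same if 0 is replaced by any
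other gap, so the construction commutes with translations. Let $F$ be
the stepwise pairing of these arrows. Since the zones carry balanced
words, $F$ is a perfect matching without crossing edges, and part (a)
of Theorem \ref{th:main} holds.

\section{Connections to percolation}

Let $F^+$ and $F^-$ be two perfect matchings obtained by stepwise
pairing. We refer to them as the upper and the lower matching and
write $G$ for their union. Every vertex of $G$ has degree two, so each
component is a cycle of even length or a doubly infinite path.

Rather than following these paths, we follow the regions between them,
in the spirit of the percolation description in Borga et al.\ (2023).
Two gaps are \emph{linked} in one of the matchings if the word between
them is balanced. This is an equivalence relation, and its classes are
the \emph{faces} of that matching. A \emph{cluster} is a class of the
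equivalence relation generated by the upper and the lower links
together. Thus an upper face and a lower face that share a gap lie in
the same cluster. Balanced words have even length, so all gaps of a
cluster have the same parity.

\begin{prop}\label{prop:coexist}
If there is an infinite cluster of each parity, then $G$ has an
infinite component.
\end{prop}

\noindent\textbf{Proof:} For a cycle $\gamma$ of $G$, let
$\chi_\gamma(g)$ be the number of vertices of $\gamma$ to the left of
gap $g$, modulo 2. The vertices between two linked gaps are paired
among themselves by one of the matchings, so an even number of them
belong to $\gamma$. Hence $\chi_\gamma$ is constant on clusters. It
vanishes outside a finite set, and therefore on every infinite
cluster. Now take an even gap and an odd gap, both in infinite
clusters. Each cycle has an even number of vertices between them,
while the total number of vertices between them is odd. So one of
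these vertices is not on a cycle.\hfill$\Box$\medskip

Let us identify the relevant faces of a block $A=[a,b]$ of level
greater than 10. Its \emph{outer face} is the face of $a+1$ and its
\emph{middle face} is the face of $b_1$. Its \emph{left terminal} is
the set of gaps $g\equiv a+1$ in $[a_1,z]$, and its \emph{right
terminal} is the set of gaps $g\equiv a$ in $[z',b_1]$. The terminals
have opposite parities, and we write $R_c(A)$ for the one with parity
$c$. The following facts are read off from (\ref{eq:word}).

\begin{itemize}
\item[(F1)] The outer face contains all gaps $g\equiv a+1$ of the two
pads, and all teeth of the first and the third comb.
\item[(F2)] The middle face contains the right terminal and all teeth
of the second comb.
\item[(F3)] Each terminal is contained in a single face. The joints of
$A$ belong to the face of the terminal that has their parity.
\end{itemize}

In particular, the outer face and the middle face have opposite
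parities, and each of them has a gap in the head and a gap in the
tail. A gap in the head or the tail is called \emph{exposed} unless it
lies strictly between two consecutive teeth of a comb. The exposed
gaps are the teeth, the gaps of the pads and $a,a_1,b_1,b$. The number
of exposed gaps in a block of level $k$ is therefore at most
\begin{equation}\label{eq:exposed}
3\Lambda_{k+1}/s_k+2s_{k+1}+9=2^{k^4+O(k^3)},
\end{equation}
which is roughly the square root of its length. The combs thus have
enough teeth to meet the pads of the other matching, but few enough to
miss its joints.

\section{The number of infinite paths}

From now on, $F^+$ and $F^-$ are independent copies of the matching
from Section 2, and objects belonging to them carry the corresponding
sign. We prove part (b) of Theorem \ref{th:main}.

\begin{theorem}\label{th:unique}
Almost surely, $G$ has exactly one infinite component.
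\end{theorem}

The independence of the two matchings enters only through the
following lemma. In part (ii), both blocks of every frame are counted,
whether or not they appear in the final configuration.

\begin{lemma}\label{lemma:good}
Almost surely, the following statements, and those obtained by
exchanging upper and lower, hold for all large $k$.
\begin{itemize}
\item[{\rm(i)}] The frames $\Phi_k^+(0)$ and $\Phi_k^-(0)$ have
different scales.
\item[{\rm(ii)}] No exposed gap of an upper block of level $k$
contained in $[-2\Lambda_{k+2},2\Lambda_{k+2}]$ is an endpoint of a
lower block of level $k-1$ or $k$.
\item[{\rm(iii)}] No endpoint of the zone of $\Phi_k^-(0)$ or
$\Phi_{k+1}^-(0)$ lies in the head or the tail of an upper block with
the same scale as $\Phi_k^+(0)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma:good}:} Statement (i) fails
with probability $k^{-2}$. For (ii), condition on all upper
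randomness. There are $2^{O(k^3)}$ upper blocks to consider, and by
(\ref{eq:exposed}) they have at most $2^{k^4+O(k^3)}$ exposed gaps in
total. A given gap $g$ can be an endpoint of a lower block of level
$k-1$ or $k$ only if $g$ or $g-1$ belongs to one of at most $2k^2$
marker sets, each with spacing at least $\Lambda_{k-1}$. This has
probability at most $4k^2/\Lambda_{k-1}=2^{-2k^4+O(k^3)}$. Hence (ii)
fails with probability at most $2^{-k^4+O(k^3)}$.

For (iii), condition on all lower randomness and on $i=I_k^+(0)$. The
statement can fail only if one of four given gaps is within distance
$3m_{k,i}$ of $\Pi^+_{k,i}$, which has probability at most
$28\cdot 2^{-k}$. All three bounds are summable, and the
Borel--Cantelli lemma applies.\hfill$\Box$\medskip

The rest of the argument is deterministic. Fix a realization, and an
integer $k_0>11$ such that the conclusions of Lemma \ref{lemma:good},
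and those of Proposition \ref{prop:limit} for $x=0$ in both matchings,
hold for all $k\geq k_0-1$. Let $A_k^\pm$ be the block of
$\Phi_k^\pm(0)$ that appears in $F^\pm$. We call the blocks $A_k^\pm$
with $k\geq k_0$ \emph{central}. They have distinct scales, so we can
list them, upper and lower together, in order of increasing scale. By
Proposition \ref{prop:limit} and (\ref{eq:sep}), each central block
lies in the interior of the zone of every later one.

Consider a central block $A$. By symmetry we may assume that
$A=A_k^+$. Let $B=A_{k+1}^+$, and let $C$ be the first lower block
after $A$ in the list, so that $C$ is $A_k^-$ or $A_{k+1}^-$. The
successor of $A$ in the list is $B$ or $C$.

Call the children of $B$ \emph{wide} blocks. They are upper blocks of
level $k$ with the same scale $L$ and margin $m$ as $A$, which is one
of them. Call the children of $C$ \emph{narrow} blocks. They are lower
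blocks of level $k-1$ or $k$, so their pads have length at least
$s_k$. Their scale is smaller than $L$ by the choice of $C$, so their
lengths are at most $m/500$. Let $c$ be the parity of the joints of
$C$, and let $d$ be the other parity. The outer faces of the narrow
blocks then have parity $d$. For a wide block $W$, write $S(W)$ for
the one of its outer and middle faces that has parity $d$.

\begin{lemma}\label{lemma:ends}
Let $E$ be the head or the tail of a wide block $W$, and assume that
$E$ lies in the interior of the zone of $C$.
\begin{itemize}
\item[{\rm(i)}] The face $S(W)$ shares a gap with the outer face of
some narrow block that meets $E$. This gap can be taken in $E$ or, if
$E$ is the tail, in the right terminal of $W$.
\item[{\rm(ii)}] The cluster of $S(W)$ contains the outer face of
every narrow block that meets $E$.
\item[{\rm(iii)}] If $E$ is the head, this cluster also contains
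$R_d(W)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma:ends}:} Let $[a,a_1]$ and
$[b_1,b]$ be the head and the tail of $W$.

If $E$ is the head, or if $S(W)$ is the outer face, then by (F1) and
(F2) there is a comb in $E$ whose teeth belong to $S(W)$. The comb has
length $m$, so it covers an entire narrow block. A pad of that block
has length at least $s_k$, and hence contains a tooth. The tooth has
parity $d$, so by (F1) it belongs to the outer face of the narrow
block. In the remaining case, $E$ is the tail and $S(W)$ is the middle
face, so that $b_1\equiv d$. Let $[a',b']$ be the narrow block
containing $b_1$. The gap $a'+1$ belongs to its outer face, has parity
$d$ and lies in $[b_1-m,b_1]$. By (\ref{eq:room}), it belongs to the
right terminal of $W$, which is contained in $S(W)$. This proves (i).

For (ii), it is now enough to show that, if a joint $g$ of $C$ lies in
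$E$, then the outer faces of the two narrow blocks meeting at $g$ are
in the same cluster. Since
$W\subset B\subset[-2\Lambda_{k+2},2\Lambda_{k+2}]$, Lemma
\ref{lemma:good}(ii) shows that $g$ is not exposed in $W$. Thus $g$ is
interior to an upper arch of length $s_k$. Take the shortest upper
edge that passes over $g$, and let $x<g<y$ be the two gaps immediately
outside this edge. They are linked in $F^+$, their parity is opposite
to that of $g$, and they are within distance $s_k$ of $g$. Hence $x$
lies in the last pad of the narrow block ending at $g$, and $y$ lies
in the first pad of the narrow block starting at $g$. By (F1), they
belong to the outer faces of these blocks, as required.

If $R_d(W)$ is the right terminal, then (iii) follows from (F2).
Otherwise $a_1\equiv d$. Let $[a',b']$ be the narrow block containing
$a_1$. The gap $b'-1$ belongs to its outer face, has parity $d$ and
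lies in $[a_1,a_1+m]$. It therefore belongs to the left terminal of
$W$, and (iii) follows from (ii).\hfill$\Box$\medskip

The next lemma is the heart of the matter. The parity $c$ is carried
to the next scale by the joints of $C$, and the parity $d$ by a chain
of faces passing over these joints.

\begin{lemma}\label{lemma:next}
Let $A'$ be the successor of the central block $A$. For each parity,
the terminals of $A$ and $A'$ with that parity are in the same
cluster.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma:next}:} We begin with the
parity $c$. By (\ref{eq:room}), $R_c(A)$ consists of all gaps with
parity $c$ in an interval of length at least $m$ within the zone of
$C$. It therefore contains a joint of $C$, and by (F3) it is in the
same cluster as $R_c(C)$. This settles the case $A'=C$. If $A'=B$,
then $B$ also lies in the zone of $C$, and the same argument puts
$R_c(B)$ in that cluster.

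Turning to the parity $d$, let $\mathcal{K}$ be the cluster of $S(A)$.
It contains $R_d(A)$ by Lemma \ref{lemma:ends}(iii). Suppose that $W$
and $W'$ are consecutive wide blocks, and that the tail of $W$ and the
head of $W'$ lie in the interior of the zone of $C$. A narrow block
containing the common endpoint of $W$ and $W'$ meets both this tail
and this head. By Lemma \ref{lemma:ends}(ii),
\begin{equation}\label{eq:chain}
S(W)\textrm{ and }S(W')\textrm{ are in the same cluster.}
\end{equation}

First assume that $A'=B$. Then all wide blocks lie in the interior of
the zone of $C$, so (\ref{eq:chain}) gives $S(W)\subset\mathcal{K}$
for all of them. Let $[z,z']$ be the zone of $B$. If $R_d(B)$ is the
left terminal, take the narrow block $[a',b']$ with $a'<z\leq b'$. It
meets the head of the first wide block, so $a'+1\in\mathcal{K}$ by
Lemma \ref{lemma:ends}(ii). This gap has parity $d$ and lies in
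$[z-m,z]$. Since the margin of $B$ exceeds $m$, it belongs to
$R_d(B)$. If $R_d(B)$ is the right terminal, take instead the narrow
block with $a'\leq z'<b'$. It meets the tail of the last wide block,
and $b'-1$ belongs to both $\mathcal{K}$ and $R_d(B)$.

Next assume that $A'=C$, and now let $[z,z']$ be the zone of $C$. In
this case $C$ lies in the zone of $B$ and is covered by wide blocks.
Suppose that $R_d(C)$ is the right terminal, and let $W$ be a wide
block containing $z'$. It lies to the right of $A$. By Lemma
\ref{lemma:good}(iii), $z'$ is strictly between the head and the tail
of $W$. Thus the head of $W$, and all wide blocks from $A$ up to the
one preceding $W$, lie in $(z,z')$. Repeated use of (\ref{eq:chain})
gives $S(W)\subset\mathcal{K}$. The face $S(W)$ has a gap in the tail
of $W$. This gap has parity $d$ and lies in $[z',z'+2L]$, so by
(\ref{eq:sep}) and (\ref{eq:room}), applied to $C$, it belongs to
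$R_d(C)$. If $R_d(C)$ is the left terminal, let $W$ be a wide block
containing $z$. Then the tail of $W$ lies in $(z,z')$, and
(\ref{eq:chain}) again gives $S(W)\subset\mathcal{K}$. The gaps of
$S(W)$ in the head of $W$ lie in $[z-2L,z]$ and hence in
$R_d(C)$.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{th:unique}:} By Lemma
\ref{lemma:next}, the even terminals of all central blocks lie in one
cluster, and so do the odd terminals. The sizes of the terminals tend
to infinity by (\ref{eq:room}), so both clusters are infinite.
Proposition \ref{prop:coexist} shows that $G$ has an infinite
component.

To prove uniqueness, let $A=A_k^+$ be central, and apply Lemma
\ref{lemma:ends}(i) to its head and to its tail. We obtain two gaps
$u<v$ in $S(A)$ such that $[u,v]$ contains the zone of $A$, and such
that each of them belongs to the outer face of a narrow block. These
two narrow blocks are different, because the zone of $A$ has length at
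least $m$. Let $V$ be the set of vertices between $u$ and $v$. The
upper word on $[u,v]$ is balanced, so no upper edge leaves $V$. The
lower word on $[u,v]$ has the form
$$
w_1\,l\,w_2\,r\,w_3,
$$
where $l$ is the last letter of the narrow block containing $u$, where
$r$ is the first letter of the one containing $v$, and where $w_1$,
$w_2$ and $w_3$ are balanced. Hence exactly two edges of $G$ leave
$V$. A doubly infinite path that meets the finite set $V$ uses at
least two such edges, so at most one infinite component meets $V$. By
Proposition \ref{prop:limit}, any two given vertices belong to $V$
when $k$ is large, and the theorem follows.\hfill$\Box$

\section{The length of the edges}

It remains to prove part (c) of Theorem \ref{th:main} and to see that
it cannot be improved. The second claim below is a known parity
argument, used for Poisson points by Holroyd, Pemantle, Peres and
Schramm (2009). We include the short proof.

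\begin{prop}\label{prop:length}
For the matching of Section 2, we have ${\rm E}[N^\alpha]<\infty$ for
all $\alpha\in(0,1)$. For every totally ergodic perfect matching of
$\mathbb{Z}$, we have ${\rm E}[N]=\infty$.
\end{prop}

\noindent\textbf{Proof:} Edges in rows have length one. Any other edge
of $F$ either joins two of the six single letters in (\ref{eq:word}),
or joins the first and the last letter of an arch. In the two blocks
of a frame with scale $L_{k,i}$, there are at most 12 vertices of the
first kind, with edges of length at most $2L_{k,i}$. There are at most
$12m_{k,i}/s_k$ vertices of the second kind, with edges of length at
most $s_k$. These frames have density at most $1/L_{k,i}$, so
stationarity gives
$$
{\rm E}[N^\alpha]\leq 1+\sum_{k>10}k^2
\left(24\Lambda_k^{\alpha-1}+12s_k^{\alpha-1}\right)<\infty.
$$

Now consider any stationary perfect matching with ${\rm E}[N]<\infty$,
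and let $H_g$ be the number of edges passing over gap $g$. By
stationarity, ${\rm E}[H_g]\leq\sum_{n\geq 1}P(N\geq n)<\infty$. Each
vertex has exactly one edge, so $H_{g+1}=H_g\pm 1$. The event that
$H_0$ is even is thus invariant under translation by two, and
translation by one maps it to its complement. It therefore has
probability $1/2$, and the matching is not totally
ergodic.\hfill$\Box$

\section*{References}

\noindent Borga, J., Gwynne, E. and Park, M. (2023), On the geometry
of uniform meandric systems, \emph{Comm. Math. Phys.} \textbf{404},
439-494.\medskip

\noindent Curien, N., Kozma, G., Sidoravicius, V. and Tournier, L.
(2019), Uniqueness of the infinite noodle, \emph{Ann. Inst. Henri
Poincar\'e D} \textbf{6}, 221-238.\medskip

\noindent Deijfen, M. and Meester, R. (2006), Generating stationary
random graphs on $\mathbb{Z}$ with prescribed i.i.d.\ degrees,
\emph{Adv. Appl. Probab.} \textbf{38}, 287-298.\medskip

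\noindent F\'eray, V. and Th\'evenin, P. (2023), Components in
meandric systems and the infinite noodle, \emph{Int. Math. Res. Not.}
(arXiv:2201.11572).\medskip

\noindent Holroyd, A.E., Pemantle, R., Peres, Y. and Schramm, O.
(2009), Poisson matching, \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} \textbf{45}, 266-287.\medskip

\noindent Meshalkin, L.D. (1959), A case of isomorphism of Bernoulli
schemes, \emph{Dokl. Akad. Nauk SSSR} \textbf{128}, 41-44.

\end{document}
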